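# The exact thermal gauge potential and the uniqueness of the damping force in the spinor Boltzmann equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The thermal potentials of Luttinger and Tatara have been traced to a damping force in the spinor Boltzmann equation (SBE), but only through truncated expansions. Whether this force determines the potential has remained open. We obtain the force to all orders in the momentum transfer, for impurity, phonon and magnon scattering. Its thermal part vanishes for impurities. For inelastic scattering its kernel fixes the thermal potential up to gauge, and this potential represents any temperature profile exactly. We then prove that the nonlinear SBE has a unique, exponentially attracting steady state for every temperature profile and electric field when the exchange is strong or the spins are collinear. For arbitrary spin textures the same holds at small temperature differences. We also prove, uniformly in time, that Luttinger's prescription gives the true linear response. Finally, uniqueness fails in general: in a one-dimensional ferromagnet with a static temperature profile, Pauli blocking can sustain a precessing transverse spin and an oscillating damping force.

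PACS: 72.25.-b; 05.60.Gg; 05.70.Ln; 72.10.Di

## I. Introduction

The Boltzmann equation describes transport through a distribution of positions and momenta, whose quantum counterpart is the Wigner function [1]. For electrons in a magnet this distribution is a 2×2 matrix. It obeys the spinor Boltzmann equation (SBE), which Levy and co-workers applied to noncollinear multilayers [2].

A temperature gradient does not appear in the Hamiltonian. Luttinger represented it by a scalar potential coupled to the energy [3], Tatara used a vector potential [4], and Shitade related such potentials to local changes of the time coordinate [5]. Wang proposed that they originate in a temperature dependent damping force contained in the collision term [6]. He derived a spinor force from impurity scattering in the SBE [7], and later treated phonons [8] and spin-1 gases [9]. These forces come from truncated expansions and depend on the unknown distribution. In 2026 he noted that the complete determination of the potential from the force is still open [10].

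A force which depends on the distribution is a function of the temperature only if the temperature determines the long-time solution. The closest theorems on this point are those of Pirner and Toshpulatov [11] and Toshpulatov [12]. They prove exponential relaxation for spinless electrons at a uniform temperature, for initial data lying between two Fermi functions.

In this paper we determine the force and the potential exactly, and we treat the long-time problem with spin and a nonuniform temperature. Sec. II derives the force and the potential (Result 1). Sec. III gives conditions for a unique steady state (Result 2), proves Luttinger's equivalence (Result 3), and constructs a ferromagnet in which uniqueness fails (Result 4). Sec. IV is a summary, and the longer estimates are in the appendices.

## II. Theoretical formalism

We set $\hbar=k_B=1$. The SBE for the Hermitian matrix $f(x,p,t)$ in a constant electric field $\vec E$ is

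$$\partial_tf+\mathcal L_Hf+e\vec E\cdot\nabla_pf=Q(f),\tag{1}$$

$$\mathcal L_Hf=\tfrac12\{\nabla_pH,\nabla_xf\}-\tfrac12\{\nabla_xH,\nabla_pf\}+i[H,f].$$

Braces denote anticommutators, and $H=\varepsilon(p)+U(x)-\mu+\frac12J(p)\vec M(x)\cdot\vec\sigma$ with $|\vec M|=1$. We start from the Born–Markov collision term with Pauli factors, in the positivity preserving form derived by Rosati et al. [13]:

$$Q(f)=\sum\int dp'\Big[\tfrac W2\{1-f,\,Sf'S^\dagger\}-\tfrac{W'}2\{f,\,S(1-f')S^\dagger\}\Big].\tag{2}$$

Here $f'=f(x,p',t)$ and the sum runs over scattering channels. In each channel, $W=W(p,p')$ is the rate for $p'\to p$ and $W'=W(p',p)$. The spin amplitude satisfies $S=S(p,p')=S(p',p)^\dagger$ and $\|S\|\le1$. All of these may depend on $x$.

The energy $\omega=\omega(p,p')=-\omega(p',p)$ absorbed by the electron is defined by $H_0(p)S-SH_0(p')=\omega S$. Here $H_0$ is $H$, or its spin independent part if the exchange splitting is too small for the bath to resolve. Impurities have $\omega=0$. For phonons and magnons at the local temperature $T(x)$, the ratio of the Bose factors $n_B$ and $n_B+1$ gives

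$$W=e^{-\omega/T(x)}\,W'.\tag{3}$$

Eq. (2) can be written as

$$Q=\Gamma^{\rm in}-\tfrac12\{\Gamma,f\},\qquad\Gamma=\Gamma^{\rm in}+\Gamma^{\rm out},\tag{4}$$

with $\Gamma^{\rm in}=\sum\int WSf'S^\dagger dp'$ and $\Gamma^{\rm out}=\sum\int W'S(1-f')S^\dagger dp'$. Thus the matrix $\Gamma$ is the exact inverse relaxation time.

We now find the force. Let $\vec q=p'-p$, reduced to the first Brillouin zone. Collisions give momentum to the electrons at the rate

$$\sum\iint\vec q\;W'\,\mathrm{Tr}\big[fS(1-f')S^\dagger\big]\,dp'dp .$$

Put $\bar W=(W+W')/2$, so that $W'=\bar W[1+\tanh(\omega/2T)]$ by Eq. (3). The term $\vec q\,\bar W\,\mathrm{Tr}[fSf'S^\dagger]$ is odd under $p\leftrightarrow p'$ and integrates to zero. The rate therefore equals $\int\mathrm{Tr}[f(\vec F_0+\vec F_T)]\,dp$. The part $\vec F_0=\sum\int\vec q\,\bar WSS^\dagger dp'$ does not depend on $f$, and

$$\vec F_T=\sum\int dp'\;\vec q\;\bar W\tanh\frac{\omega}{2T(x)}\;S(1-f')S^\dagger .\tag{5}$$

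This is the thermal damping force, with no expansion in $\vec q$. For small intraband transfers, $\omega\simeq-\vec q\cdot\vec v$ and it reduces to a friction.

For impurities $W=W'$, so $\vec F_T=0$ and

$$Q=\sum\int W\big[Sf'S^\dagger-\tfrac12\{SS^\dagger,f\}\big]dp'.$$

This is the familiar cancellation of the Pauli factors in elastic scattering. The distribution dependent force attributed to impurities in Ref. [7] is therefore absent from Eq. (2). An inelastic bath is needed.

We next extract the potential, using the rescaling of energy which underlies Refs. [3,14]. Fix a reference temperature $T_0$ and write $H=e^{\Psi(x)}\tilde H$ and $\omega=e^{\Psi(x)}\tilde\omega$. We require that the bath have the uniform temperature $T_0$ with respect to $\tilde H$, that is, $W=e^{-\tilde\omega/T_0}W'$. Wherever an inelastic channel acts, this has exactly one solution:

$$\Psi=\ln\frac{\omega}{T_0\ln(W'/W)}=\ln\frac{T(x)}{T_0}.\tag{6}$$

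So $\Psi$ is fixed by the same asymmetry of the rates which produces Eq. (5). Elastic channels put no condition on it. The product rule for $\nabla_x(e^\Psi\tilde H)$ turns Eq. (1) into

$$e^{-\Psi}\partial_tf+\mathcal L_{\tilde H}f+e^{-\Psi}e\vec E\cdot\nabla_pf+\tfrac12\vec E_T\cdot\{\tilde H,\nabla_pf\}=e^{-\Psi}Q(f),\tag{7}$$

where $\vec E_T=-\nabla\Psi$. This is an SBE with a uniform bath temperature and the additional spinor force

$$\tilde H\vec E_T=-\frac{T_0}{T}\Big(\varepsilon+U-\mu+\tfrac12J\vec M\cdot\vec\sigma\Big)\frac{\nabla T}{T}.\tag{8}$$

The gauge freedom is the choice of time coordinate, as in Ref. [5]. Let $t=\vartheta(t',x)$ with $\partial_{t'}\vartheta>0$, and define

$$e^{\Psi'}=e^\Psi\partial_{t'}\vartheta,\qquad\vec A=-e^\Psi\nabla\vartheta .\tag{9}$$

By the chain rule, $e^{-\Psi}\partial_t$ becomes $e^{-\Psi'}\partial_{t'}$ and $\nabla_x$ becomes $\nabla_x+\vec Ae^{-\Psi'}\partial_{t'}$. Substitution shows that $-\nabla\Psi'-e^{-\Psi'}\partial_{t'}\vec A=\vec E_T$. The choice $\vartheta=e^{-\Psi}t'$ gives $\Psi'=0$ and $\partial_{t'}\vec A=\nabla T/T$, which is Tatara's potential. We have obtained the following.

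**Result 1.** *The thermal damping force is given by Eq. (5), and only inelastic channels contribute to it. Wherever such a channel acts, its rates fix the thermal potential by Eq. (6), up to the constant $T_0$ and the transformation (9). Eq. (7) holds for every smooth $T(x)>0$. The scalar and vector potentials are two gauges of one field, and the spin part of the force (8) is parallel to $\vec M$.*

## III. The solution of the SBE in a temperature field

The potential (6) is independent of $f$, but the force (5) is not. We therefore study the solutions in the two usual semiclassical regimes.

- **Strong exchange.** The distribution is diagonal along $\vec M(x)$. There are two bands $\varepsilon\pm J/2$, and $f$ is a scalar on each ($r=1$).
- **Weak exchange.** $J$ is kept only in the commutator. There is one band, $f$ is a 2×2 matrix ($r=2$), and it precesses with $\Omega=\frac12J\vec M\cdot\vec\sigma$. Any other continuous Hermitian $\Omega(x,p)$, such as a spin–orbit field, is also allowed.

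Let $k$ denote momentum and band. Let $\xi(x,k)$ be the band energy plus $U-\mu$, so that $\vec v=\nabla_p\xi$ and $\omega=\xi-\xi'$. Both regimes take the form

$$\partial_tf+\mathcal Tf=Q(f),\qquad\mathcal T=\vec v\cdot\nabla_x+(e\vec E-\nabla U)\cdot\nabla_p+i[\Omega,\cdot\,].\tag{10}$$

Position lies on a torus and momentum in the Brillouin zone. The bands and $U$ are smooth, and one band has a nondegenerate minimum. We make two assumptions on the rates.

**(H1)** $\sum\int(W+W')\,dk'\le\nu$. The rates may contain energy conserving delta functions.

**(H2)** Some group of channels with $\sum SDS^\dagger=(\mathrm{Tr}D)\,1$ has a common rate $W\ge w_0>0$ for all $x,k,k'$. For $r=2$ these are $S=\sigma_j/\sqrt2$, $j=0,\dots,3$, with $\sigma_0=1$.

The constant $w_0$ may be arbitrarily small. (H2) is the spinor version of the lower bound assumed in Refs. [11,12].

Write $\langle D\rangle$ for the phase space average of $\mathrm{Tr}D/r$, and $\|D\|_1=\langle|D|\rangle$. The filling $m=\langle f\rangle$ is conserved. Solutions are understood in integrated form along trajectories, with any measurable initial data satisfying $0\le f\le1$.

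The solution can be constructed by iteration, as in the scalar theory [12,15]. Given $0\le f^{(j)}\le1$, compute its rates and solve the linear equation

$$(\partial_t+\mathcal T)f^{(j+1)}+\tfrac12\{\Gamma,f^{(j+1)}\}=\Gamma^{\rm in}.$$

The homogeneous propagator has the form $D\mapsto VDV^\dagger$, and $\Gamma^{\rm in}\ge0$, so $f^{(j+1)}\ge0$. The matrix $1-f^{(j+1)}$ obeys the same equation with source $\Gamma^{\rm out}$, so $f^{(j+1)}\le1$. By (H1), $\|f^{(j+1)}-f^{(j)}\|_\infty\le(\nu t)^j/j!$. The iteration therefore converges for all times, and the same estimate gives uniqueness for given initial data.

### The steady state

We need a mixing bound of Doeblin type, a method applied to scalar linear kinetic equations in Ref. [16]. Consider

$$\partial_tD+\mathcal TD=\mathcal GD-\tfrac12\{\Lambda,D\}.\tag{11}$$

Here $0\le\Lambda\le\nu$, and $\mathcal G$ is a bounded linear map with $\mathcal GD\ge w_0\int\mathrm{Tr}D\,dk'$ for $D\ge0$. Both may depend on time. Appendix A gives constants $\tau>0$ and $0<\alpha<1$, depending only on the trajectories, $\nu$ and $w_0$, such that

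$$D(s)\ge0\quad\Longrightarrow\quad D(t)\ge0\ \text{ for }t\ge s,\qquad D(s+\tau)\ge\alpha\langle D(s)\rangle .\tag{12}$$

Let $f$ and $g$ be two solutions with equal filling. Put $D=f-g$ and $\bar f=(f+g)/2$. Since $Q$ is quadratic,

$$Q(f)-Q(g)=\sum\int dk'\Big[\tfrac12\{R(k,k'),SD'S^\dagger\}-\tfrac12\{D,SR(k',k)S^\dagger\}\Big],\tag{13}$$

$$R(k,k')=W\big(1-\bar f(k)\big)+W'\bar f(k).$$

Split $R=R_0+R_1$, where the scalar $R_0\ge\min(W,W')$ is the smallest eigenvalue of $R$. Then $\|R_1\|=|W-W'|\,P(k)$, where $P\le1$ is the difference between the largest and smallest eigenvalues of $\bar f$.

The part containing $R_0$ has the form (11) by (H1) and (H2). Exchanging $k$ and $k'$ shows that it conserves $\langle D\rangle$. Its propagator $\mathcal U$ is thus positive and trace preserving, and does not increase $\|\cdot\|_1$.

Decompose $D=D_+-D_-$ into positive and negative parts, so that $\langle D_\pm\rangle=\|D\|_1/2$. After a time $\tau$, the matrices $\mathcal UD_\pm-\alpha\langle D_\pm\rangle$ are nonnegative by Eq. (12), and their difference is $\mathcal UD$. Hence

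$$\|\mathcal UD\|_1\le(1-\alpha)\|D\|_1 .\tag{14}$$

The part containing $R_1$ has norm at most

$$\kappa=2\sup\sum\int|W-W'|\,P(k')\,dk'$$

with respect to $\|\cdot\|_1$, where the supremum is over $x$, $k$ and the time interval considered. Duhamel's formula first gives $\|D(t)\|_1\le e^{\kappa(t-s)}\|D(s)\|_1$. Used again with Eq. (14), it gives

$$\|D(s+\tau)\|_1\le(e^{\kappa\tau}-\alpha)\,\|D(s)\|_1 .\tag{15}$$

So two solutions approach each other exponentially once $\kappa$ stays below $\tau^{-1}\ln(1+\alpha)$ by a fixed margin. This happens in three cases.

**(a) Strong exchange or collinear spins.** For $r=1$ we have $P=0$, whatever $T(x)$ and $\vec E$ may be. This also covers weak exchange when $f$ and $\Omega$ are diagonal and each $S$ is diagonal or off-diagonal, because the two spins then act as two scalar bands.

**(b) Nearly elastic scattering.** It suffices that $2\sup\sum\int|W-W'|dk'<\tau^{-1}\ln(1+\alpha)$. No condition on the spin texture or on $T_{\max}/T_{\min}$ is needed.

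**(c) Nearly isothermal baths.** Suppose that $|\vec E|\le\delta$, and that the rates differ by at most $\delta$, in the norm used in (H1), from rates obeying Eq. (3) at a constant $T_0$. Let $n_m$ be the Fermi function of temperature $T_0$ and filling $m$. Appendix B proves that every solution satisfies

$$\|f(t)-n_m\|_\infty\le C\big(\delta+e^{-\lambda t}\|f(0)-n_m\|_\infty\big).\tag{16}$$

Since $n_m$ is scalar, $\kappa\le C(\delta+e^{-\lambda t})$. For small $\delta$ this is below the threshold after a fixed time. Before that time $\kappa\le2\nu$.

In each case we may compare a solution with its own time translate. This shows that $f(t)$ is a Cauchy family in $\|\cdot\|_1$. Its limit is stationary, because the evolution is continuous in that norm.

**Result 2.** *Assume (H1) and (H2). In cases (a) and (b), and in case (c) for sufficiently small $\delta$, there are $C,\lambda>0$ such that any two solutions with equal filling satisfy*

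$$\|f(t)-g(t)\|_1\le Ce^{-\lambda t}\|f(0)-g(0)\|_1 .$$

*Each filling has exactly one steady state (within the diagonal class in the collinear case). The damping force and the charge, spin and heat currents converge exponentially in $L^1$ to their values in that state.*

### Luttinger's equivalence

Eq. (7) is exact, but it contains the rescaled Hamiltonian. Luttinger's prescription keeps the bare Hamiltonian and the collision term $Q^0$ of the bath at $T_0$.

To compare the two, let $\vec E=0$ and $T=T_0e^{\delta\theta(x)}$ with $\theta$ smooth. Assume that the rates are within $O(\delta)$ of those of $Q^0$. Let $f$ solve Eq. (10), starting from the local Fermi function $f_{\rm loc}=n_F(\xi/T)$. Let $g$ start from $f_0=n_F(\xi/T_0)$ and solve Luttinger's equation

$$\partial_tg+\mathcal T_\delta g=e^{\delta\theta}Q^0(g),\qquad\mathcal T_\delta=e^{\delta\theta}\big(\mathcal T-\delta\,\xi\,\nabla\theta\cdot\nabla_p\big).\tag{17}$$

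The trajectories of $\mathcal T_\delta$ are those of the Hamiltonian $e^{\delta\theta}\xi$, so they preserve phase space volume.

The bound (16) holds for both equations. Hence $\phi_1=f-f_{\rm loc}$ and $\phi_2=g-f_0$ are $O(\delta)$ in the supremum norm, uniformly in time. Both $-\mathcal Tf_{\rm loc}$ and $-\mathcal T_\delta f_0$ equal $\delta\zeta+O(\delta^2)$, where

$$\zeta=-f_0(1-f_0)\,\xi\,\vec v\cdot\nabla\theta/T_0 .$$

This is a total momentum derivative, so $\langle\zeta\rangle=0$.

Let $L_\delta$ be $-\mathcal T_\delta$ plus the derivative of $Q^0$ at $f_0$. Using $Q(f_{\rm loc})=Q^0(f_0)=0$, we find

$$\partial_t\phi_1=L_0\phi_1+\delta\zeta+O(\delta^2),\qquad\partial_t\phi_2=L_\delta\phi_2+\delta\zeta+O(\delta^2).$$

The remainders have zero mean, because all other terms do. Since $f_0$ is scalar, Eq. (14) applies to $e^{sL_\delta}$, uniformly for small $\delta$. Therefore

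$$\sup_t\|\phi_1-\phi_2\|_1\le\delta\int_0^\infty\big\|(e^{sL_0}-e^{sL_\delta})\zeta\big\|_1\,ds+C\delta^2.\tag{18}$$

The integrand is at most $Ce^{-\lambda s}$. For fixed $s$ it tends to zero with $\delta$: the transport groups converge strongly in $L^1$, and hence so does each term of the Dyson series in the bounded collision operator. The integral is thus $o(1)$.

We obtain a rate if $U$ is constant and $\Omega$ and the kernels of $Q^0$ are $C^1$ functions. Put $y=e^{sL_0}\zeta$.

The derivative $\nabla_xy$ has zero mean and obeys the same equation as $y$, with a zero-mean source of size $O(\|y\|_1)$. It therefore decays exponentially. In the equation for $\nabla_py$, the derivative of the gain term falls on its kernel. What remains is transport with a strictly positive loss rate and a source of size $O(\|y\|_1+\|\nabla_xy\|_1)$. So $\nabla_py$ also decays exponentially.

Thus $(\mathcal T-\mathcal T_\delta)y$ has zero mean and norm $O(\delta e^{-\lambda's})$ for some $\lambda'>0$. By Duhamel's formula, the integral in Eq. (18) is $O(\delta)$.

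**Result 3.** *The deviations from equilibrium produced by the temperature gradient and by Luttinger's potential differ by $o(\delta)$ in $\|\cdot\|_1$, uniformly for $0\le t\le\infty$. Their linear charge, spin and heat responses therefore coincide. Under the additional conditions just stated, the difference is $O(\delta^2)$.*

### A one-dimensional ferromagnet with an oscillating damping force

We now show that Result 2 cannot be extended to all spinor problems. Take a ring of length $\ell$ with coordinate $x=\ell y$, $y\in\mathbb R/\mathbb Z$. Let $\varepsilon=-\cos p$, $U=\vec E=0$ and $\Omega=J\sigma_z/2$ with $J$ constant. We use the measure $dp/\pi$, so that the upper half $I_u=\{\varepsilon>0\}$ and the lower half $I_l=\{\varepsilon<0\}$ of the band each have measure one.

Choose smooth functions $c(y),h(y)\ge0$ with mean one and disjoint supports. Let $T(y)\in[T_c,T_h]$ be smooth, equal to $T_c$ on the support of $c$ and to $T_h$ on the support of $h$. The table gives the energy lowering rates. The reverse rates follow from Eq. (3).

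| Transitions | Rate | Amplitude $S$ |
|---|---|---|
| between $I_u$ and $I_l$ | $9c(y)$ | $\mathrm{diag}(1/3,1)$ |
| between $I_u$ and $I_l$ | $h(y)/8$ | $\mathrm{diag}(1,0)$ |
| within $I_l$ | $h(y)/44$ | $\sigma_j/\sqrt2$, $j=0,\dots,3$ |
| all | $\eta$ | $\sigma_j/\sqrt2$, $j=0,\dots,3$ |

Both (H1) and (H2) hold.

First average $Q$ over $y$ and let $T_c\to0$, $T_h\to\infty$ and $\eta\to0$. Take $f$ constant on each half of the band, with

$$f_u=\begin{pmatrix}a_1&a\\a&a_2\end{pmatrix},\qquad1-f_l=\begin{pmatrix}b_1&-b\\-b&b_2\end{pmatrix}.$$

With $K=\mathrm{diag}(1,3)$ and $\Pi=\mathrm{diag}(1,0)$, the collision term becomes

$$Q_u=-\tfrac12\{f_u,K(1-f_l)K\}+\tfrac18\big(\Pi f_l\Pi-\tfrac12\{\Pi,f_u\}\big),$$

$$Q_l=\tfrac12\{1-f_l,Kf_uK\}+\tfrac18\big(\Pi f_u\Pi-\tfrac12\{\Pi,f_l\}\big)-\tfrac1{22}\big(f_l-\tfrac12\mathrm{Tr}f_l\big).$$

The conditions $Q_u=Q_l=0$ are

$$\begin{gathered}b_1=b_2,\qquad ab=3a_2b_2,\qquad a_1b_1-3ab=\tfrac18(1-a_1-b_1),\\ 3b(a_1+a_2)=a\big(b_1+9b_2+\tfrac18\big),\qquad3a(b_1+b_2)=b\big(a_1+9a_2+\tfrac{19}{88}\big).\end{gathered}\tag{19}$$

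Substitution verifies the following solution $f_*$, in which $a,b>0$:

$$a_1=\tfrac12,\quad a_2=\tfrac1{72},\quad b_1=b_2=\tfrac18,\quad ab=\tfrac1{192},\quad\frac ab=\tfrac{37}{33}.\tag{20}$$

Here $a^2=37/6336<a_1a_2$ and $b^2=11/2368<b_1b_2$. Both $f_u$ and $1-f_l$ have trace below one, so $0<f_*<1$. The filling is $m=163/288$.

Appendix C shows that this solution persists in the original problem. For small $T_c$, $1/T_h$ and $\eta$, and then for small $\ell$, there is a solution $0\le f^\#\le1$ of

$$\ell^{-1}v\,\partial_yf^\#=Q(f^\#)$$

with the same filling. Moreover, $\int\sup_y\|f^\#-f_*\|\,dp$ can be made as small as we wish.

The collision term commutes with spin rotations about $z$. Therefore

$$f(t)=e^{-iJt\sigma_z/2}\,f^\#\,e^{iJt\sigma_z/2}\tag{21}$$

solves Eq. (10). The average of its off-diagonal entry has modulus close to $(a+b)/2$.

In the cold region and for $p\in I_u$, the force (5) of $f^\#$ is close to

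$$\tfrac12c(y)\,K(1-f_l)K\int_{I_l}q\,\frac{dp'}\pi .$$

Its off-diagonal entry is nonzero for $p$ near $\pi/2$ and $c(y)>0$, and it rotates with Eq. (21). On the other hand, case (a) provides a diagonal steady state with the same filling, whose force is diagonal.

**Result 4.** *There is a one-dimensional ferromagnet satisfying (H1) and (H2), with uniform magnetization and a smooth, static, finite temperature profile, in which a collinear steady state coexists with a solution of the same filling that has a net transverse spin. For $J\neq0$ this solution and its damping force oscillate with period $2\pi/|J|$. For $J=0$ there is a circle of steady states. The temperature profile and the filling thus do not determine the spinor damping force in general.*

In the averaged limit, the collinear state is also unstable. For $a=b=0$ and $m=163/288$, Eq. (19) gives $a_2=0$, $a_1=(1-b_1)/(8b_1+1)$ and $\frac1{10}<b_1<\frac19$. Small transverse components obey

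$$2\dot a=3a_1b-\big(10b_1+\tfrac18\big)a,\qquad2\dot b=6b_1a-\big(a_1+\tfrac{19}{88}\big)b .$$

This system has a growing mode, because $(8b_1-\frac18)a_1>0.31>\frac{19}{88}(10b_1+\frac18)$.

## IV. Summary and discussions

The question raised in Ref. [10] has two answers within the collision term (2). The kernel of the damping force always determines the thermal potential where inelastic scattering acts. The force itself is determined by the temperature and the filling under the conditions of Result 2, but not in general. A potential defined by integrating the state dependent force, as in Ref. [7], therefore need not be a function of the temperature profile.

The cause of this failure is visible in Eq. (13). Pauli blocking makes the rate $R$ a matrix, and an anticommutator with a non-scalar matrix does not preserve positivity. This obstruction is absent for elastic scattering, for nondegenerate electrons and for collinear spins. Oscillations powered by heat are known in masers [17] and in spin caloritronic oscillators [18]. The solution (21) differs from them in having no cavity, no moving background magnetization and no electron–electron interaction.

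Result 1 is an elementary identity built on the ideas of Refs. [3,5,14], and Result 3 proves, for the nonlinear SBE, an equivalence usually argued formally. Results 2 and 4 are, to our knowledge, new.

We have taken the Born–Markov collision term as given and have omitted its gradient corrections, including the anomalous velocity discussed in Ref. [7]. Results 2–4 concern the two semiclassical regimes under (H1) and (H2). We have not proved that the oscillating solution is stable, and its parameters are not fitted to any material.

## Appendix A: The mixing bound

Along a trajectory, loss and precession act during a time $u$ as $D\mapsto VDV^\dagger$, with $VV^\dagger\ge e^{-\nu u}$. All terms of the Dyson series in $\mathcal G$ are nonnegative, so $D(t)\ge0$. Also $\langle D(t)\rangle\ge e^{-\nu(t-s)}\langle D(s)\rangle$.

Put $\rho(x,t)=\int\mathrm{Tr}D\,dk$, and let $X_{-u}(x,k)$ be the position a time $u$ earlier on the trajectory through $(x,k)$. Duhamel's formula gives

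$$D(x,k,t)\ge w_0\int_0^{t-s}e^{-\nu u}\rho\big(X_{-u}(x,k),t-u\big)\,du.\tag{A1}$$

As $u\to0$, $(X_{-u}-x)/u$ tends to $-\vec v(p)$ together with its $p$ derivatives, uniformly in $x$. Near the nondegenerate band minimum, $\vec v$ is a diffeomorphism onto a neighbourhood of zero. Hence there are $u_0,d_0>0$ such that, for $u_0/2\le u\le u_0$, the map $p\mapsto X_{-u}$ covers the ball $|x'-x|<d_0$ with bounded Jacobian. Integrating Eq. (A1) over $k$ gives, for $t\ge s+u_0$,

$$\rho(x,t)\ge c_1\int_{u_0/2}^{u_0}du\int_{|x'-x|<d_0}\rho(x',t-u)\,dx'.$$

Choose $j$ so large that the $j$-fold convolution of the indicator of this ball is bounded below on the torus. Iterating $j$ times gives $\rho\ge c_2\langle D(s)\rangle$ for $ju_0\le t-s\le(j+1)u_0$. Inserting this in Eq. (A1) proves Eq. (12) with $\tau=(j+1)u_0$.

The constants can be chosen uniformly under small smooth changes of the trajectories. This covers small $\vec E$ and the operator $\mathcal T_\delta$.

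## Appendix B: The bound near equilibrium

We adapt the comparison with Fermi functions used in the scalar theory [12]. Let $n_z$, $0\le z\le1$, be the Fermi function of temperature $T_0$ and filling $z$, with $n_0=0$ and $n_1=1$. With $\chi=n_z(1-n_z)$ we have $\partial_zn_z=\chi/\langle\chi\rangle$. Since $\xi$ is bounded,

$$C_0^{-1}\le\partial_zn_z\le C_0,\qquad C_0=e^{(\max\xi-\min\xi)/T_0}.$$

The difference $D=n_z-f$ obeys Eq. (11) with

$$\mathcal GD=\sum\int\big[W(1-n_z)+W'n_z\big]SD'S^\dagger dk',$$

$$\Lambda=\sum\int S\big[Wf'+W'(1-f')\big]S^\dagger dk',$$

and an additional source $\mathcal Tn_z-Q(n_z)$. This source is $O(\delta)$ uniformly in $z$. The map $\mathcal G$ is positive because $n_z$ is scalar.

Suppose that $f(s)\le n_z$. Then $f\le n_z+C\delta$ on $[s,s+\tau]$, and Eq. (12) gives

$$f(s+\tau)\le n_z-\alpha(z-m-\delta_1),\qquad\delta_1=C\delta/\alpha .$$

If $z\ge m+\delta_1$, the right side is at most $n_{z'}$, where

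$$z'-m-\delta_1=(1-\alpha/C_0)(z-m-\delta_1).$$

Start from $z=\min\{1,\;m+\delta_1+C_0\|f(0)-n_m\|_\infty\}$ and iterate. This proves the upper bound in Eq. (16). If $m+\delta_1>1$, that bound follows directly from $f\le1\le n_m+C_0\delta_1$.

The lower bound follows by applying the same argument to $f-n_z$. For Eq. (17) the source is again $O(\delta)$, and the proof is unchanged.

## Appendix C: Persistence of the transverse solution

We work with real symmetric matrices and define $\mathcal N(f)=Q(f)+(m-\langle f\rangle)1$. Since $\langle Q\rangle=0$, every solution of $\ell^{-1}v\,\partial_yf=\mathcal N(f)$ has filling $m$ and solves the original equation. A bar denotes the average over $y$.

**Step 1: nondegeneracy of the limit.** A null vector of the derivative of $\bar{\mathcal N}$ at $f_*$, among functions constant on each half of the band, satisfies the linearization of Eq. (19) and has zero mean. Put $z=9a_2$. Since $a,b\ne0$, we may use $ab$ and $a/b$ as coordinates and eliminate them, together with $b_2=b_1$. This leaves

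$$\big(b_1+\tfrac18\big)a_1-b_1z=\tfrac18(1-b_1),$$

$$\big(8b_1-\tfrac18\big)a_1-\big(8b_1+\tfrac18\big)z=\tfrac{19}{88}\big(10b_1+\tfrac18\big).$$

At the point (20), their differentials are

$$2\,da_1-dz=-4\,db_1,\qquad7\,da_1-9\,dz=-\tfrac{74}{11}\,db_1 .$$

Thus $da_1=-\frac{322}{121}db_1$ and $dz=-\frac{160}{121}db_1$. The zero mean condition $da_1+dz/9-2\,db_1=0$ forces $db_1=0$. All other differentials then vanish.

On functions with zero mean over each half of the band, the derivative acts as $-\frac12\{\bar\Gamma,\cdot\}$. This is invertible, because $\bar\Gamma\ge K(1-f_l)K>0$ on $I_u$ and $\bar\Gamma\ge Kf_uK>0$ on $I_l$. The derivative is therefore invertible on $Y=L^\infty(dp)$.

**Step 2: finite temperatures.** For the cold channel, $|\omega|=|\varepsilon|+|\varepsilon'|$. Its reverse rate, integrated over $p'$, is bounded by a constant times $\int e^{-|\varepsilon'|/T_c}dp'$, which tends to zero with $T_c$. In the hot channels $e^{-|\omega|/T_h}\to1$ uniformly.

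So the coefficients of the quadratic map $\bar{\mathcal N}$ converge in operator norm on $Y$ as $T_c,1/T_h,\eta\to0$. The implicit function theorem gives a zero $f_1(p)$ which is uniformly close to $f_*$ and at which the derivative is invertible. We now fix such values of $T_c$, $T_h$ and $\eta$.

**Step 3: finite length.** Let $Z$ be the Banach space with norm $\int\sup_y\|w\|\,dp$. Expand

$$\mathcal N(f_1+w)=\mathcal N(f_1)-\tfrac12\{\Gamma,w\}+\mathcal Bw+Q_2(w,w),$$

where $\Gamma$ is evaluated at $f_1$. The kernels are bounded, so $\mathcal B:Z\to L^\infty$ and $Q_2:Z\times Z\to Z$ are bounded. The channel of rate $\eta$ ensures that $\Gamma^{\rm in},\Gamma^{\rm out}\ge c_3>0$ at $f_1$. Hence

$$\mathcal K_\ell=\big(\ell^{-1}v\,\partial_y+\tfrac12\{\Gamma,\cdot\}\big)^{-1}$$

is bounded in the supremum norm over $y$, uniformly in $p$ and $\ell$.

For bounded $g$, the function $u=\mathcal K_\ell g$ satisfies $\|\partial_yu\|\le C\ell\|g\|_\infty/|v|$. Averaging its equation over $y$ gives

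$$\sup_y\|\mathcal K_\ell g-\mathcal K_0g\|\le C\min(1,\ell/|v|)\,\|g\|_\infty,\qquad\mathcal K_0g=\big(\tfrac12\{\bar\Gamma,\cdot\}\big)^{-1}\bar g .$$

Since $v=\sin p$, it follows that $\mathcal K_\ell\to\mathcal K_0$ in norm from $L^\infty$ to $Z$.

The equation to be solved is

$$(1-\mathcal K_\ell\mathcal B)\,w=\mathcal K_\ell\mathcal N(f_1)+\mathcal K_\ell Q_2(w,w).$$

The operator $\mathcal A=\mathcal K_0\mathcal B$ maps $Z$ into $Y$, and $1-\mathcal A$ is invertible on $Y$ by Step 2. It is then invertible on $Z$, with inverse $1+(1-\mathcal A|_Y)^{-1}\mathcal A$. So $1-\mathcal K_\ell\mathcal B$ has a uniformly bounded inverse for small $\ell$. Also $\mathcal K_\ell\mathcal N(f_1)\to\mathcal K_0\mathcal N(f_1)=0$ in $Z$. The contraction principle now gives a solution with $\|w\|_Z\to0$ as $\ell\to0$.

Set $f^\#=f_1+w$. Its rates $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$ are uniformly close to those of $f_1$, and hence positive definite. For almost every $p$, the matrices $f^\#$ and $1-f^\#$ are the unique periodic solutions of the damped linear transport equation with these two sources. Integration along trajectories shows that both are nonnegative. Thus $0\le f^\#\le1$.
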